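\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\newtheorem*{qst}{Question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Add}{Add}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ilim}{\varinjlim\nolimits}

\begin{document}

\title[Direct limits of direct sums of copies of a module]
{Direct limits of finite and infinite direct sums \\
of copies of a module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 For a module $M$, let $\ilim\add M$ and $\ilim\Add M$ be the classes
of direct limits of direct summands of finite, respectively arbitrary,
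direct sums of copies of~$M$.
 Positselski, P\v r\'\i hoda, and Trlifaj left open the problem whether
these classes always coincide.
 We prove that they coincide for every countable module, and that they
differ for a certain torsion-free abelian group of
cardinality~$\aleph_1$.
 They also differ for a certain countably presented tilting module.
 The counterexamples illustrate the difference between the tensor product
of modules and the contratensor product of contramodules.
 All the results are theorems of ZFC.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

 This paper asks whether infinite direct sums contribute anything new
to direct limits.
 Let $M$ be a module over a ring~$A$.
 Denote by $\add M$ the class of direct summands of finite direct sums
of copies of $M$, and by $\Add M$ the class of direct summands of
arbitrary direct sums of copies of~$M$.
 An infinite direct sum is a direct limit of finite ones, so one may
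expect the two classes to have the same direct limits,
\begin{equation} \label{equality}
 \ilim\add M=\ilim\Add M.
\end{equation}
 For $M=A$ this is contained in the Govorov--Lazard
theorem~\cite{Gov,Laz}, and for finitely presented $M$ it follows from
the work of Lenzing~\cite{Len}.
 The difficulty in general is that a homomorphism from $M$ to
an infinite direct sum need not land in a finite subsum.
 So the transition maps of a direct system need not respect
the filtrations by finite subsums.

 The closest earlier work is the paper of Positselski, P\v r\'\i hoda,
and Trlifaj~\cite{PPT}.
 They describe both sides of~\eqref{equality} in terms of
the endomorphism ring of $M$ and prove the equality for several classes
of modules, among them the pure-projective ones.
 They leave the general case as an open problem, and to our knowledge
it has remained open.

 We solve this problem and find the least size of a counterexample.
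 The equality~\eqref{equality} holds for all countable modules over
all rings.
 It fails for a torsion-free abelian group of cardinality~$\aleph_1$,
and the offending group is the direct limit of a sequence.
 For countably generated modules, sequences never give
a counterexample, but uncountable direct systems do: the equality
fails for a countably presented tilting module.

 The problem can be restated in the language of Positselski's monograph on
semi-infinite homological algebra~\cite{Pos}.
 There, infinite summation is treated as a part of the algebraic
structure of a \emph{contramodule}, and the tensor product is replaced
by the \emph{contratensor product}, which takes the infinite sums into
account.
 The comodule-contramodule correspondence of~\cite{Pos} was extended to
the category $\Add M$ by Positselski and
\v S\v tov\'\i\v cek~\cite{PS1,PS2}, and it was observed in~\cite{PPT}
that the two sides of~\eqref{equality} consist of tensor and
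contratensor products, respectively.
 Our new step is to compare the two constructions on \emph{extensions}.
 We consider extensions of a flat module by a module $Z$ of infinite
linear combinations.
 Every such extension produces an object of $\ilim\Add M$.
 Under suitable rigidity conditions, this object can belong to
$\ilim\add M$ only if the extension is induced from the submodule
$Z_0\subset Z$ of finite linear combinations.

 In the positive direction, we do not look for a subsystem of the given
direct system.
 Instead we truncate its transition maps, so that the diagrams commute
only on growing finite sets of elements, and restore the commutativity
by an infinite summation.

 Several classical devices are used.
 The telescope presentation of a countable direct limit is that of
Bass~\cite{Bas}, and the transfinite induction with countable steps is
that of Kaplansky~\cite{Kap}.
 The rigidity of pure subgroups of the $q$-adic integers is standard
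in abelian group theory~\cite{Fuc}.
 Our tilting module is a universal extension in the manner of
Bongartz~\cite{Bon}.
 The only result that we use without proof, beyond elementary
homological algebra, is the Govorov--Lazard theorem.

 Section~0 fixes the notation and summarizes the results.
 The obstruction is constructed in Section~1, and the counterexamples
in Section~2.
 The positive results are proved in Section~3, which is independent of
Sections~1 and~2.

\setcounter{section}{-1}
\section{Preliminaries and Summary}

\subsection{Direct limits} \label{direct-limits}
 Rings are associative and unital, and $A$-modules are right modules.
 Homomorphisms are written on the left.
 So $M$ is a left module over $R=\End_A(M)$, and $\Hom_A(M,N)$ is
a right $R$-module.
 We write $M^{(I)}$ for the direct sum of copies of $M$ indexed by
a set~$I$.
 The word \emph{countable} includes the finite case.

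 For a class of modules $\mathsf C$, we denote by $\ilim\mathsf C$
the class of all modules isomorphic to direct limits of direct systems
in $\mathsf C$ indexed by directed posets.
 A \emph{sequence} is a direct system indexed by~$\omega$.

 The Govorov--Lazard theorem~\cite{Gov,Laz} says that every flat module
is a direct limit of finitely generated free modules.
 Consequently,
\begin{equation} \label{flat-tensor}
 F\ot_RM\in\ilim\add M\quad\text{for every flat right $R$-module $F$.}
\end{equation}

 A module $M$ is called \emph{tilting} (of projective dimension at most
one, see~\cite{CT}) if its projective dimension is at most~$1$, one has
$\Ext^1_A(M,M^{(I)})=0$ for all sets $I$, and there is an exact sequence
$0\to A\to M^0\to M^1\to0$ with $M^0$, $M^1\in\Add M$.

\subsection{Contramodules} \label{contramodules}
 This subsection restates the problem in terms of contramodules.
 The proofs below do not depend on it.

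 The ring $R=\End_A(M)$ is a complete topological ring, in which
the annihilators of finite subsets of $M$ form a base of neighborhoods
of zero.
 The group $\Hom_A(M,M^{(I)})$ is the group $R[[I]]$ of all families
$(r_i)_{i\in I}$ converging to zero.
 The finitely supported families correspond to the maps that land in
a finite subsum.

 A right \emph{$R$-contramodule} $\mathfrak P$ is a right $R$-module
in which sums $\sum_ip_ir_i$ are defined for arbitrary
$p_i\in\mathfrak P$ and zero-convergent $r_i\in R$, subject to the usual
associativity and unity axioms~\cite[Remark~A.3]{Pos}.
 For example, $\Hom_A(M,N)$ is a contramodule.
 The \emph{contratensor product} $\mathfrak P\odot_RM$ is the quotient
of $\mathfrak P\ot_RM$ by the relations
\begin{equation} \label{contratensor}
 \Bigl(\sum\nolimits_ip_ir_i\Bigr)\ot m=\sum\nolimits_ip_i\ot r_im,
\end{equation}
where the sum on the right is finite (cf.~\cite[0.2.6]{Pos}).

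 According to~\cite{PPT}, the class $\ilim\add M$ consists of
the modules $F\ot_RM$ with $F$ a flat $R$-module, while $\ilim\Add M$
consists of the modules $\mathfrak F\odot_RM$ with $\mathfrak F$
a direct limit of projective contramodules.
 So the problem is whether every such contratensor product can be
rewritten as a tensor product with a flat module.

\subsection{Summary}
 The table shows whether the direct limit of a system in $\Add M$
must belong to $\ilim\add M$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
 & sequences & all direct systems \\ \hline
 $M$ countable & yes & yes (Theorem~\ref{countable-modules}) \\
 $M$ countably generated & yes (Theorem~\ref{sequences}) &
 no (Theorem~\ref{tilting-example}) \\
 $M$ of cardinality $\aleph_1$ & no (Theorem~\ref{group-example}) & no
\end{tabular}
\end{center}

\section{The Obstruction}

\subsection{The module associated with an extension}
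\label{construction}
 Let $G$ and $H$ be $A$-modules and $I$ be a set.
 Put
$$
 M=G\oplus H,\qquad S=\End_A(G),\qquad Y=H^{(I)},\qquad Z=\Hom_A(G,Y).
$$
 Denote by $Z_0\subset Z$ the right $S$-submodule of all maps whose
image lies in a finite subsum of~$Y$.
 In the language of~\ref{contramodules}, the elements of $Z$ are
zero-convergent families of maps $G\to H$, and the elements of $Z_0$
are finitely supported families.

 Let $X$ be a flat right $S$-module and
\begin{equation} \label{extension}
 0\rarrow Z\rarrow C\rarrow X\rarrow0
\end{equation}
be an exact sequence of right $S$-modules.
 Define $N(C)$ as the quotient of the $A$-module $(C\ot_SG)\oplus Y$
by the relations
$$
 z\ot g=z(g)\qquad\text{for all $z\in Z$ and $g\in G$.}
$$
 These relations resemble~\eqref{contratensor}: they prescribe
that an infinite family $z$ be evaluated on $g$ term by term.

 Since $X$ is flat, the sequence~\eqref{extension} stays exact after
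tensoring with~$G$.
 The module $N(C)$ is the push-out of the resulting sequence along
the evaluation map $Z\ot_SG\to Y$.
 So there is an exact sequence
\begin{equation} \label{module-extension}
 0\rarrow Y\rarrow N(C)\rarrow X\ot_SG\rarrow0.
\end{equation}

\begin{lem}
 The module $N(C)$ belongs to\/ $\ilim\Add M$.
 If $X$ is the direct limit of a sequence of finitely generated free
$S$-modules, then $N(C)$ is the direct limit of a sequence of modules
of the form $Y\oplus G^r$.
\end{lem}

\begin{proof}
 Write $X=\ilim X_\alpha$, where $X_\alpha\simeq S^{r_\alpha}$ with
$r_\alpha$ finite.
 Let $C_\alpha$ be the fibered product of $C$ and $X_\alpha$ over~$X$.
 The modules $C_\alpha$ form a direct system of extensions of
$X_\alpha$ by $Z$, and its direct limit is~$C$.
 Tensor products and cokernels commute with direct limits, so
$N(C)=\ilim N(C_\alpha)$.
 Each extension $C_\alpha$ splits, whence
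$N(C_\alpha)\simeq Y\oplus G^{r_\alpha}$.
\end{proof}

\subsection{Finite linear combinations} \label{obstruction}
 We keep the notation of~\ref{construction} and consider the following
conditions:
\begin{itemize}
\item[(i)] $G$ is a nonzero free left $S$-module;
\item[(ii)] the natural map $X\to\Hom_A(G,\,X\ot_SG)$ is
an isomorphism, and $\Hom_A(H,\,X\ot_SG)=0$;
\item[(iii)] every homomorphism $H\to Y$ lands in a finite subsum;
\item[(iv)] there is an element $x\in G$ that is annihilated by all
the maps in $Z$, but by no nonzero element of~$S$.
\end{itemize}

\begin{thm}
 Assume the conditions \textup{(i--iv)}.
 If $N(C)\in\ilim\add M$, then the class of
the extension~\eqref{extension} lies in the image of the map\/
$\Ext^1_S(X,Z_0)\to\Ext^1_S(X,Z)$.
\end{thm}

\begin{proof}
 Put $N=N(C)$.
 Assigning to $c\in C$ the map $g\mapsto c\ot g$, we obtain
an $S$-linear map $C\to\Hom_A(G,N)$.
 It is the identity on $Z$, and it induces the isomorphism of~(ii)
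on~$X$.
 Compare~\eqref{extension} with the left exact sequence obtained by
applying $\Hom_A(G,{-})$ to~\eqref{module-extension}.
 It follows that our map is an isomorphism, and we identify $C$ with
$\Hom_A(G,N)$.
 By~(ii), every homomorphism $H\to N$ lands in~$Y$.

 Let $N=\ilim N_\alpha$ with $N_\alpha\in\add M$, and let
$u_\alpha\colon N_\alpha\to N$ be the natural maps.
 Denote by $F\subset C$ the set of all maps $G\to N$ that factorize
through one of the~$u_\alpha$.
 The system being directed, $F$ is an $S$-submodule.

 Let us show that $F\to X$ is surjective.
 Denote the image of this map by~$X'$.
 Each $N_\alpha$ is a direct summand of some $G^r\oplus H^r$.
 So $N$ is the sum of the images of maps belonging to $F$ and of maps
from~$H$.
 The latter land in~$Y$.
 Hence the map $X'\ot_SG\to X\ot_SG$ is surjective, that is,
$(X/X')\ot_SG=0$.
 By~(i), we have $X'=X$.

 Let us show that $F\cap Z\subset Z_0$.
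 Take $f=u_\alpha v\in F\cap Z$, where $v\colon G\to N_\alpha$.
 By~(iv), one has $f(x)=0$.
 Increasing $\alpha$, we can assume that $v(x)=0$.
 Embed $N_\alpha$ into $G^r\oplus H^r$ as a direct summand.
 The components $G\to G$ of the map $v$ are elements of $S$
annihilating $x$, so they vanish.
 Thus $f$ factorizes through a map $H^r\to N$.
 This map lands in $Y$, and by~(iii) in a finite subsum of~$Y$.

 We have obtained a subextension $0\to F\cap Z\to F\to X\to0$
of~\eqref{extension}.
 So the class of~\eqref{extension} comes from $\Ext^1_S(X,\,F\cap Z)$,
and therefore from $\Ext^1_S(X,Z_0)$.
\end{proof}

\subsection{Cocycles} \label{cocycles}
 Let $0\to\Omega\to P\to X\to0$ be an exact sequence of right
$S$-modules with $P$ projective.
 For every right $S$-module $V$, the group $\Ext^1_S(X,V)$ is
the cokernel of the restriction map $\Hom_S(P,V)\to\Hom_S(\Omega,V)$.
 So Lemma~\ref{construction} and Theorem~\ref{obstruction} yield
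the following statement.

\begin{cor}
 Assume the conditions \textup{(i--iv)}.
 Let $c\colon\Omega\to Z$ be an $S$-linear map for which there is no
$S$-linear map $w\colon P\to Z$ with $(c-w)(\Omega)\subset Z_0$.
 Let $C$ be the extension defined by~$c$.
 Then $N(C)$ belongs to\/ $\ilim\Add M$, but not to\/ $\ilim\add M$.
\qed
\end{cor}

\section{Counterexamples}

\subsection{An abelian group} \label{group-example}
 The main case of the next theorem is $A=\mathbb Z$.

\begin{thm}
 Let $A$ be a countable principal ideal domain having two nonassociate
prime elements.
 Then there exist a torsion-free $A$-module $M$ of cardinality\/
$\aleph_1$ and a sequence in\/ $\Add M$ whose direct limit does not
belong to\/ $\ilim\add M$.
\end{thm}

\begin{proof}
 Let $p$ and $q$ be nonassociate primes.
 Put $L=A[1/q]$, and let $\widehat A$ be the $q$-adic completion of~$A$.
 This is a discrete valuation ring of the cardinality of the continuum,
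and $p$ is invertible in it.
 Since $A$ is countable, there are elements $u$ and $t_k$, \
$k\in\omega_1$, of $\widehat A$ that are algebraically independent over
the field of fractions of~$A$.
 Writing $t$ for the family $(t_k)$, consider the rings
$$
 B=L[t]\,\oplus\,u\cdot L[1/p][t,u]\ \subset\ \widehat A[1/q]
 \qquad\text{and}\qquad S=B\cap\widehat A.
$$
 The ring $S$ is a domain of cardinality $\aleph_1$ containing all
the elements $t_k$ and $u/p^n$.
 Since $q$ is invertible in $B$, we have $S\cap q^n\widehat A=q^nS$.

 Every $A$-linear map $\varphi\colon S\to\widehat A$ is
the multiplication by~$\varphi(1)$.
 Indeed, for $s\in S$ and $n\ge1$ there is $a\in A$ with
$s-a\in S\cap q^n\widehat A=q^nS$.
 Then $\varphi(s)-s\varphi(1)=\varphi(s-a)-(s-a)\varphi(1)$ belongs to
$q^n\widehat A$, and $n$ is arbitrary.
 In particular, $\End_A(S)=S$.

 Now take
$$
 G=S,\qquad H=L,\qquad I=\omega_1\times\omega,\qquad
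 X=S[1/p]\subset\widehat A.
$$
 Then $X\ot_SG=X$.
 Condition~(i) of~\ref{obstruction} is clear.
 The first part of~(ii) follows from the previous paragraph.
 The second part holds because no nonzero element of $\widehat A$ is
divisible by all the powers of~$q$.
 Condition~(iii) holds because an $A$-linear map $L\to Y=L^{(I)}$ is
$L$-linear.
 For~(iv), take $x=u$.
 This element is divisible in $S$ by all the powers of $p$, while
no nonzero element of $Y$~is; and $S$ is a domain.

 The module $X$ is the direct limit of the sequence of multiplications
by $p$ on~$S$.
 So $X=P/\Omega$, where $P$ is free on generators $x_n$, \ $n\ge0$, and
$\Omega$ is free on the elements $x_n-px_{n+1}$.
 Let $y_{k,n}$ be the standard basis of $Y$ over~$L$.
 Consider the $L$-linear map $B\to Y$ that sends $t_k$ to $y_{k,n}$ for
every $k$, and annihilates all the other monomials in $t$ and the second
direct summand of~$B$.
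 Let $z_n\in Z$ be its restriction to $S$, and put
$c(x_n-px_{n+1})=z_n$.

 Suppose that there are $w_n\in Z$ such that
$$
 z'_n=z_n-w_n+pw_{n+1}\in Z_0\qquad\text{for all $n\ge0$.}
$$
 Only countably many coordinates of $Y$ occur in the images of
the maps~$z'_n$.
 So there is $k\in\omega_1$ such that none of the coordinates $(k,n)$, \
$n\in\omega$, occurs.
 Choose $n$ so that the coordinate $(k,n)$ of the element $w_0(t_k)$
is zero.
 We have
$$
 \sum_{i=0}^np^iz_i=\sum_{i=0}^np^iz'_i+w_0-p^{n+1}w_{n+1}.
$$
 Evaluating at $t_k$ and taking the coordinate $(k,n)$, we get
$p^n\in p^{n+1}L$.
 This is impossible, as $p$ is not invertible in~$L$.

 By Corollary~\ref{cocycles}, the module $N(C)$ does not belong to
$\ilim\add M$ for $M=S\oplus L$.
 By Lemma~\ref{construction}, it is the direct limit of a sequence of
copies of $S\oplus L^{(I)}$.
\end{proof}

\begin{rmk}
 The module $S\oplus L^{(I)}$ is the union of its finite subsums, so it
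belongs to $\ilim\add M$.
 Thus the class $\ilim\add M$ is not closed under direct limits of
sequences.

 The theorem also gives a counterexample over a finite-dimensional
algebra.
 Take $A=K[\lambda]$ for a countable field~$K$.
 Assign to an $A$-module $V$ the representation
$(\id,\lambda)\colon V\rightrightarrows V$ of the Kronecker quiver.
 This functor is fully faithful and preserves direct sums and direct
limits, and its essential image is closed under direct summands.
 So it takes $\ilim\add M$ and $\ilim\Add M$ onto the corresponding
classes for the image of~$M$.
\end{rmk}

\subsection{A tilting module} \label{tilting-example}
 In the next example the module is countably presented, and
the uncountability is moved to the ring and to the direct system.

\begin{thm}
 There exist a ring $A$ and a countably presented tilting $A$-module
$M$, both of cardinality\/ $\aleph_1$, such that\/
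$\ilim\add M\ne\ilim\Add M$.
\end{thm}

\begin{proof}
 Let $K$ be a field of cardinality~$\aleph_1$.
 Denote by $\Sigma$ the ring of all functions $K\to K$ that are constant
outside a finite set, with the pointwise operations.
 For $\alpha\in K$, let $e_\alpha\in\Sigma$ be the characteristic
function of the point~$\alpha$.
 Put
$$
 S=\Sigma[t]\qquad\text{and}\qquad
 A=\begin{pmatrix}\Sigma&S\\0&S\end{pmatrix}.
$$
 A right $A$-module is a triple $(U,V,\pi)$, where $U$ is
a $\Sigma$-module, $V$ is an $S$-module, and $\pi\colon U\to V$ is
a $\Sigma$-linear map.
 One has $A=P_1\oplus P_2$, where $P_1=(\Sigma,S,\text{inclusion})$
and $P_2=(0,S,0)$.
 Take
$$
 G=(S,S,\id),\qquad H=(\Sigma,0,0),\qquad M=G\oplus H.
$$

 Let us check that $M$ is countably presented and tilting.
 The $\Sigma$-modules $S/\Sigma$ and $S$ are free of countable rank, so
there are exact sequences
\begin{gather*}
 0\rarrow P_2\rarrow P_1\rarrow H\rarrow0, \\
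 0\rarrow P_j\rarrow G\rarrow H^{(\omega)}\rarrow0,\qquad j=1,\,2.
\end{gather*}
 Hence $H$ and $G$ are countably presented of projective dimension at
most~$1$, and there is an exact sequence
$0\to A\to G^2\to H^{(\omega)}\to0$.
 The first sequence shows that $\Ext^1_A(H,(U,V,\pi))=\coker\pi$.
 The second one shows that $\Ext^1_A(G,{-})$ vanishes whenever
$\Ext^1_A(H,{-})$ does.
 The map $\pi$ is surjective for every direct sum of copies of $M$,
so $M$ is tilting.

 We have $\End_A(G)=S$.
 Take $I=\omega$, and put
$$
 P=S,\qquad\Omega=\bigoplus\nolimits_{\alpha\in K}e_\alpha S,\qquad
 X=P/\Omega.
$$
 The $S$-module $X$ is flat, being the direct limit of the quotients of
$S$ by the finite subsums of $\Omega$, which are projective.
 One has $X\ot_SG=(X,X,\id)$, and condition~(ii) of~\ref{obstruction}
follows immediately.
 Condition~(i) holds because $G\simeq S^2$ as a left $S$-module.
 Condition~(iii) holds because $H$ is cyclic.
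 For~(iv), take the element $1$ in the second component of~$G$.

 The module $Z$ is $\Hom_\Sigma(S,\Sigma^{(\omega)})$.
 Let $y_n$ be the standard basis of $\Sigma^{(\omega)}$.
 Define $z_\alpha\in Z$ by
$$
 z_\alpha(t^n)=\alpha e_\alpha y_n,\qquad n\ge0,
$$
where $\alpha e_\alpha$ is the function with the value $\alpha$ at
the point $\alpha$ and zero elsewhere.
 Then $z_\alpha e_\alpha=z_\alpha$, so there is an $S$-linear map
$c\colon\Omega\to Z$ with $c(e_\alpha)=z_\alpha$ for all~$\alpha$.

 Suppose that there is $w\in Z$ such that $z_\alpha-we_\alpha\in Z_0$
for all $\alpha\in K$.
 Let $\sigma_n\in\Sigma$ be the coordinate of $w(t^n)$ at~$y_n$.
 For each $\alpha$ and all large enough $n$, the coordinate of
$(z_\alpha-we_\alpha)(t^n)$ at $y_n$ vanishes, which means that
$\sigma_n(\alpha)=\alpha$.
 Thus every element of $K$ is a value of one of the functions~$\sigma_n$.
 But each $\sigma_n$ takes finitely many values, while $K$ is
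uncountable.
 This contradiction shows that Corollary~\ref{cocycles} applies.
\end{proof}

\section{Countability Conditions}

 Throughout this section $M$ and $N$ are $A$-modules and $R=\End_A(M)$.
 The letter $T$, possibly with indices, stands for a module of the form
$M^r$ with $r\ge0$ finite.

\subsection{Approximations} \label{approximations}
 For a right $R$-module $F$ and $T=M^r$, put $F(T)=F^r$.
 A homomorphism $z\colon T'\to T$ is a matrix over $R$, so for
$\xi\in F(T)$ there is the product $\xi z\in F(T')$.
 Given an $R$-linear map $\theta\colon F\to\Hom_A(M,N)$, every
$\xi\in F(T)$ defines a homomorphism $\theta(\xi)\colon T\to N$, and
$\theta(\xi z)=\theta(\xi)z$.

 Let us call a pair $(F,\theta)$ an \emph{approximation} of $N$ if $F$
is flat and the induced map $F\ot_RM\to N$ is injective.
 We denote the image of this map by~$N_F$.
 The union of a chain of approximations is an approximation.
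 By~\eqref{flat-tensor}, in order to prove that $N\in\ilim\add M$ it
suffices to find an approximation with $N_F=N$.

 Suppose that we are given an approximation $(F,\theta)$ and, for every
$n\ge0$, a module $T_n=M^{r_n}$, a subset $E_n\subset T_n$, an element
$\xi_n\in F(T_n)$, and homomorphisms
$$
 z_n\colon T_n\rarrow T_{n+1},\qquad f_n\colon T_n\rarrow N.
$$
 For $m\ge n$, denote by $z_{mn}\colon T_n\to T_m$ the composition of
the maps~$z_i$.
 Consider the following conditions:
\begin{itemize}
\item[(a)] $z_n(E_n)\subset E_{n+1}$, and for every $v\in T_n$ there is
$m\ge n$ with $z_{mn}(v)\in E_m$;
\item[(b)] the maps $f_n$ and $f_{n+1}z_n+\theta(\xi_n)$ agree on~$E_n$;
\item[(c)] if $v\in E_n$ and $f_n(v)\in N_F$, then $z_{mn}(v)=0$ for
some $m\ge n$.
\end{itemize}

\begin{lem}
 Under the conditions \textup{(a--c)}, there exist an approximation
$(F^+,\theta^+)$ containing $(F,\theta)$ and elements
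$\varepsilon_n\in F^+(T_n)$ with the following properties.
\begin{enumerate}
\item The module $F^+$ is generated by $F$ and the components of
the~$\varepsilon_n$.
\item The map $\theta^+(\varepsilon_n)$ agrees with $f_n$ on~$E_n$.
 On every finite subset of $T_n$, it agrees for all large $m$ with
the map
$$
 f_{n,m}=f_mz_{mn}+\sum\nolimits_{n\le i<m}\theta(\xi_i)z_{in}.
$$
\item The module $N_{F^+}$ is the union of the sets $f_n(E_n)+N_F$, and
$N_{F^+}/N_F\simeq\ilim T_n$.
\end{enumerate}
\end{lem}

\begin{proof}
 We have
$$
 f_{n,m+1}-f_{n,m}=\bigl(f_{m+1}z_m+\theta(\xi_m)-f_m\bigr)z_{mn}.
$$
 By~(a) and~(b), for every $v\in T_n$ the sequence $f_{n,m}(v)$ is
eventually constant, and it is constant from the start if $v\in E_n$.
 Its eventual value defines a homomorphism $\hat f_n\colon T_n\to N$,
which agrees with $f_n$ on~$E_n$.
 Since $f_{n,m}=f_{n+1,m}z_n+\theta(\xi_n)$ for $m>n$, we have
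\begin{equation} \label{exact-relation}
 \hat f_n=\hat f_{n+1}z_n+\theta(\xi_n)\qquad\text{on the whole
 of $T_n$.}
\end{equation}

 Let $\varepsilon_n$ be the row of the standard basis vectors
of~$R^{r_n}$.
 Define $F^+$ as the quotient of $F\oplus\bigoplus_nR^{r_n}$ by
the components of the rows
$\varepsilon_n-\varepsilon_{n+1}z_n-\xi_n$.
 By~\eqref{exact-relation}, the map $\theta$ extends to a map $\theta^+$
on $F^+$ with $\theta^+(\varepsilon_n)=\hat f_n$.
 This gives~(1) and~(2).

 The endomorphism
$\varepsilon_n\mapsto\varepsilon_n-\varepsilon_{n+1}z_n$ of
$\bigoplus_nR^{r_n}$ is injective, and its cokernel is the flat module
$\ilim R^{r_n}$.
 So there is an exact sequence $0\to F\to F^+\to\ilim R^{r_n}\to0$.
 Hence $F^+$ is flat, and the sequence
$$
 0\rarrow F\ot_RM\rarrow F^+\ot_RM\rarrow\ilim T_n\rarrow0
$$
is exact.
 By~(a), every element $\zeta\in F^+\ot_RM$ is congruent modulo
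$F\ot_RM$ to $\varepsilon_n\ot v$ for some $n$ and $v\in E_n$.
 The image of $\zeta$ in $N$ then lies in $f_n(v)+N_F$.
 If this image is zero, then by~(c) the element $v$ vanishes in
$\ilim T_n$.
 So $\zeta\in F\ot_RM$, and therefore $\zeta=0$.
 Thus $(F^+,\theta^+)$ is an approximation, and (3)~follows.
\end{proof}

\subsection{Countable modules} \label{countable-modules}
 No restriction on the ring $A$ or on the direct system is imposed in
the following theorem.

\begin{thm}
 If the $A$-module $M$ is countable, then\/ $\ilim\add M=\ilim\Add M$.
 Moreover, every module in this class is the union of a continuous
well-ordered chain of submodules, starting from zero, whose successive
quotients are direct limits of sequences in\/ $\add M$.
\end{thm}

\begin{proof}
 Let $N=\ilim P_\alpha$ with $P_\alpha\in\Add M$, and let
$u_\alpha\colon P_\alpha\to N$ be the natural maps.
 Denote by $\Phi(T)$ the set of all homomorphisms $T\to N$ that agree
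on every finite subset of $T$ with some map factorizing through one of
the~$u_\alpha$.
 Since the system is directed, $\Phi=\Phi(M)$ is an $R$-submodule of
$\Hom_A(M,N)$, and $\Phi(M^r)=\Phi^r$.
 We will use two properties.
\begin{itemize}
\item[($\Phi1$)] Every element of $N$ lies in the image of a map
$f\in\Phi(T)$ for some~$T$.
\item[($\Phi2$)] Let $E'\subset E\subset T$ be finite subsets and
$f\in\Phi(T)$ be a map with $f(E')=0$.
 Then there are $z\colon T\to T'$ and $g\in\Phi(T')$ such that
$z(E')=0$ and $gz$ agrees with $f$ on~$E$.
\end{itemize}
 To prove them, embed each $P_\alpha$ into a module $M^{(I_\alpha)}$
with a retraction~$\rho_\alpha$.
 For~($\Phi1$), restrict $u_\alpha\rho_\alpha$ to a suitable finite
subsum.
 For~($\Phi2$), choose $v\colon T\to P_\alpha$ such that $u_\alpha v$
agrees with $f$ on $E$, and increase $\alpha$ so that $v(E')=0$.
 Let $T'\subset M^{(I_\alpha)}$ be a finite subsum containing $v(E)$.
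 Take for $z$ the composition of $v$ with the projection onto $T'$, and
for $g$ the restriction of $u_\alpha\rho_\alpha$ to~$T'$.

 Let us call an approximation $(F,\theta)$ \emph{pure} if
$\theta(F)\subset\Phi$ and the following holds: for every finite subset
$E\subset T$ and every $f\in\Phi(T)$ with $f(E)\subset N_F$, there is
$\xi\in F(T)$ such that $\theta(\xi)$ agrees with $f$ on~$E$.
 The zero approximation is pure, and the union of a chain of pure
approximations is pure.
 We will show that, for any pure approximation $(F,\theta)$ and any
$y\in N$, Lemma~\ref{approximations} can be applied to produce a pure
approximation with $y\in N_{F^+}$.
 Transfinite recursion then gives an approximation with $N_F=N$, and
both assertions of the theorem follow.

 Since $M$ is countable, there are only countably many pairs consisting
of a module $M^r$ and a finite subset in it.
 Enumerate them as $(T^j,E^j)$, \ $j\ge0$.
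 Fix also an enumeration of the elements of each module~$M^r$.

 Using~($\Phi1$), choose $f_0\in\Phi(T_0)$ and a finite subset
$E_0\subset T_0$ with $y\in f_0(E_0)$.
 Suppose that $T_n$, a map $f_n\in\Phi(T_n)$, and a finite subset
$E_n\subset T_n$ have been constructed.
 Denote by $D_n$ the image of $f_n(E_n)$ in $N/N_F$, and put
$$
 E'_n=\{v\in E_n\mid f_n(v)\in N_F\}.
$$
 By purity, there is $\xi_n\in F(T_n)$ such that $\theta(\xi_n)$ agrees
with $f_n$ on~$E'_n$.
 Applying~($\Phi2$) to $f_n-\theta(\xi_n)$, we obtain
$z\colon T_n\to T'$ and $g\in\Phi(T')$ such that $z(E'_n)=0$ and $gz$
agrees with $f_n-\theta(\xi_n)$ on~$E_n$.

 Next, consider the pairs $(j,\tau)$ in which $j\le n$ and
$\tau\colon E^j\to D_n$ is a function induced by at least one map from
$\Phi(T^j)$.
 There are finitely many such pairs.
 For each of them choose a map $f_{j,\tau}\in\Phi(T^j)$ inducing~$\tau$.
 Put
$$
 T_{n+1}=T'\oplus\bigoplus\nolimits_{(j,\tau)}T^j,\qquad z_n=(z,0),
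 \qquad f_{n+1}=\bigl(g,\,(f_{j,\tau})\bigr).
$$
 Let $E_{n+1}\subset T_{n+1}$ be a finite set containing $z_n(E_n)$,
the copy of $E^j$ in each summand $(j,\tau)$, and the images of
the first $n$ elements of each of the modules $T_0,\dotsc,T_n$.

 The conditions (a--c) of~\ref{approximations} hold by construction.
 Let $(F^+,\theta^+)$ be the resulting approximation.
 Then $y\in N_{F^+}$.
 All the maps $f_{n,m}$ belong to $\Phi(T_n)$, so
$\theta^+(F^+)\subset\Phi$ by parts~(1) and~(2) of the lemma.

 It remains to check the second condition of purity.
 Let $f\in\Phi(T^j)$ be a map with $f(E^j)\subset N_{F^+}$.
 The sets $D_n$ increase by~(a) and~(b), and their union is
$N_{F^+}/N_F$ by part~(3) of the lemma.
 So $f$ induces a function $\tau\colon E^j\to D_n$ for some $n\ge j$.
 Let $\varepsilon\in F^+(T^j)$ be the restriction of
$\varepsilon_{n+1}$ to the summand $(j,\tau)$ of~$T_{n+1}$.
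 The map $\theta^+(\varepsilon)$ agrees with $f_{j,\tau}$ on~$E^j$.
 Hence $f-\theta^+(\varepsilon)$ is an element of $\Phi(T^j)$ taking
$E^j$ into~$N_F$.
 As $(F,\theta)$ is pure, this map agrees on $E^j$ with $\theta(\xi)$
for some $\xi\in F(T^j)$.
 Then $\theta^+(\varepsilon+\xi)$ agrees with $f$ on~$E^j$.
\end{proof}

\subsection{Sequences} \label{sequences}
 By Theorem~\ref{tilting-example}, one cannot replace ``countable'' by
``countably generated'' in Theorem~\ref{countable-modules}.
 This becomes possible when the direct system is countable.

\begin{thm}
 If the $A$-module $M$ is countably generated, then the direct limit of
every sequence in\/ $\Add M$ belongs to\/ $\ilim\add M$.
\end{thm}

\begin{proof}
 Composing the transition maps with retractions and embeddings of
direct summands does not change the direct limit.
 So we can assume that $N$ is the direct limit of maps
$\varphi_n\colon M^{(I_n)}\to M^{(I_{n+1})}$.
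 Let $u_n\colon M^{(I_n)}\to N$ be the natural maps.

 Call a family $J$ of subsets $J_n\subset I_n$ \emph{closed} if
$\varphi_n(M^{(J_n)})\subset M^{(J_{n+1})}$ for all~$n$.
 For such a family, $N_J=\ilim M^{(J_n)}$ is a submodule of~$N$.
 Unions of closed families are closed.
 Since $M$ is countably generated, every index lies in a closed family
of countable sets.

 Let us say that an approximation $(F,\theta)$ is \emph{adapted} to $J$
if $N_F=N_J$ and the following holds: for every homomorphism
$f\colon T\to M^{(J_n)}$ and every finite subset $E\subset T$, there is
$\xi\in F(T)$ such that $\theta(\xi)$ agrees with $u_nf$ on~$E$.
 The zero approximation is adapted to the empty family.
 Adaptedness passes to unions of chains, because $f$ can be replaced by
its composition with the projection onto a finite subsum
containing~$f(E)$.
 Thus it suffices to extend an approximation adapted to $J$ to
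an approximation adapted to $J^+$, for every closed family
$J^+\supset J$ such that the sets $J^+_n\setminus J_n$ are countable.

 Put $Q_n=M^{(J_n^+\setminus J_n)}$.
 The restriction of $\varphi_n$ to $Q_n$ has two components,
$$
 \varphi'_n\colon Q_n\rarrow M^{(J_{n+1})}\qquad\text{and}\qquad
 \varphi''_n\colon Q_n\rarrow Q_{n+1}.
$$
 The direct limit of the maps $\varphi''_n$ is $N_{J^+}/N_J$.
 Fix a sequence of generators in each $Q_n$ and in each of its finite
subsums.

 We construct finite subsums $T_n\subset Q_n$ and finitely generated
submodules $E_n\subset T_n$, starting from $T_0=E_0=0$.
 Given $T_n$ and $E_n$, let $E\subset Q_{n+1}$ be the submodule
generated by $\varphi''_n(E_n)$ and by the images, under the compositions
of the maps $\varphi''_i$, of the first $n$ generators of
$Q_0,\dotsc,Q_n$.
 Choose a finite subsum $T_{n+1}$ containing~$E$.
 Let $z_n\colon T_n\to T_{n+1}$ be the composition of $\varphi''_n$ with
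the projection onto~$T_{n+1}$.
 Let $E_{n+1}$ be generated by $E$ and by the images, under
the compositions of the maps $z_i$, of the first $n$ generators of
$T_0,\dotsc,T_n$.

 Then $z_n$ agrees with $\varphi''_n$ on $E_n$, and condition~(a)
of~\ref{approximations} holds.
 Besides, every element of $Q_n$ is eventually taken into the submodules
$E_m$ by the maps~$\varphi''_i$.
 Let $f_n$ be the restriction of $u_n$ to~$T_n$.
 On $E_n$ we have
$$
 f_n=f_{n+1}z_n+u_{n+1}\varphi'_n.
$$
 By adaptedness, there is $\xi_n\in F(T_n)$ such that $\theta(\xi_n)$
agrees with $u_{n+1}\varphi'_n$ on the generators of~$E_n$.
 This gives~(b).
 If $v\in E_n$ and $f_n(v)\in N_J$, then $v$ vanishes in $\ilim Q_n$.
 Since the maps $z_i$ and $\varphi''_i$ agree on $E_i$, this gives~(c).

 Let $(F^+,\theta^+)$ be the approximation provided by
Lemma~\ref{approximations}.
 By part~(3) of the lemma, $N_{F^+}=N_{J^+}$.
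 Finally, let $f\colon T\to M^{(J^+_n)}$ be a homomorphism and
$E\subset T$ be a finite subset.
 Denote the components of $f$ by $f'\colon T\to M^{(J_n)}$ and
$f''\colon T\to Q_n$.
 Composing $f$ with the transition maps, we can assume that
$f''(E)\subset E_n$.
 Let $h\colon T\to T_n$ be the composition of $f''$ with the projection
onto~$T_n$.
 Then $\theta^+(\varepsilon_nh)$ agrees with $u_nf''$ on $E$, and
$u_nf'$ agrees on $E$ with $\theta(\xi)$ for some $\xi\in F(T)$.
 So $\theta^+(\varepsilon_nh+\xi)$ agrees with $u_nf$ on $E$, and
$(F^+,\theta^+)$ is adapted to~$J^+$.
\end{proof}

\begin{qst}
 For which rings $A$ does the equality~\eqref{equality} hold for all
$A$-modules?
 By~\cite{PPT}, it holds when all $A$-modules are pure-projective.
 By~\ref{group-example}, it fails for the integers and for the Kronecker
algebra over a countable field.
 Does it fail for every Artin algebra of infinite representation type?
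\end{qst}

\end{document}
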